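# The Asaeda–Haagerup quadrilateral from the principal graphs alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asaeda and Grossman constructed a Q-system of index $(7+\sqrt{17})/2$ in the Asaeda–Haagerup category, and from it a noncommuting quadrilateral of factors. We give a short proof that uses nothing about the Asaeda–Haagerup subfactor except its principal graphs. The Q-system equations reduce to the triviality of two phases, which is forced by the rotational symmetry of a square and of a triangle.

## 1. Introduction

Let $P\subset M$ be the Asaeda–Haagerup subfactor [AH], of index $d=(5+\sqrt{17})/2$, and let $\kappa:P\to M$ be the inclusion. One of its even parts contains a nontrivial invertible sector $\alpha$. Passing to the dual inclusion if necessary, we take $\alpha$ to be an automorphism of $M$. The following theorem is due to Asaeda and Grossman [AG]. The existence of the quadrilateral was conjectured by Izumi; see [GI, Remark 5.16].

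**Theorem 1.**

(a) *The sector $1\oplus\bar\kappa\alpha\kappa$ admits a Q-system, unique up to equivalence.*

(b) *There is an irreducible, noncommuting, cocommuting quadrilateral $N\subset P,Q\subset M$ whose upper sides are the Asaeda–Haagerup subfactor and whose lower sides have index $d+1$. Such a quadrilateral is unique up to isomorphism of the planar algebra.*

The uniqueness clause in [AG] does not mention the lower sides. It is deduced there from [GI, §4], which treats quadrilaterals whose sides are 2-supertransitive with trivial second cohomology. In that setting every noncommuting, cocommuting quadrilateral satisfies $[P:N]=[M:P]+1$. We assume only this index relation. Section 6 shows that uniqueness is false if nothing at all is assumed about the lower sides.

### Previous proofs

The difficulty is the existence of the Q-system, that is, of the subfactor known as $AH+1$. We know of two proofs.

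- The proof in [AG] evaluates intertwiner diagrams as state sums. It needs the explicit connection and entries of the gauge transformation computed in [AH].
- Grossman [G, §5] gave a proof without intertwiner computations. It uses a further subfactor $2AH$, constructed in [GIS] by solving Izumi's polynomial equations for $\mathbb Z/4\times\mathbb Z/2$. It also uses the outer automorphisms of an even part of $2AH$ and computer-generated lists of fusion bimodules.

Grossman and Snyder [GS, Theorem 3.4] have a recognition theorem that produces an algebra structure on $1\oplus\sigma$ from fusion rules when $\sigma^2$ has three irreducible summands. As noted in [G], it does not apply to $AH+1$, where there are four.

### What is new

We prove a recognition theorem that does apply.

**Theorem 2.** *Let $\kappa:P\to M$ be any irreducible inclusion of properly infinite factors of finite index $d>3$. Let $\alpha$ be an automorphism of $M$ with $\alpha^2=\mathrm{id}$, and put $\sigma=\bar\kappa\alpha\kappa$. Suppose that*
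$$\bar\kappa\kappa\cong1\oplus\pi,\qquad \sigma^2\cong1\oplus\pi\oplus\sigma\oplus\tau,$$
*with $\pi,\sigma,\tau$ irreducible. Then $1\oplus\sigma$ admits a Q-system, unique up to equivalence.*

The proof, in Section 3, takes place in a four-dimensional commutative algebra. It uses no connection, no auxiliary subfactor and no computer. Section 4 reads the hypotheses off the Asaeda–Haagerup graphs and builds the quadrilateral. These two sections replace the whole construction of [AG]. Section 5 proves directly the uniqueness of the quadrilateral, which [AG] obtains by citation. Section 6 is a complement and is not used elsewhere.

The idea of exploiting rotation on a small 4-box space comes from [GS] and from Morrison, Peters and Snyder [MPS]. In particular, [MPS, §7] uses the symmetry of the triangle to study rotation eigenvalues of a trivalent vertex. Our identity $F(x)=x$ is the counterpart of the last lemma of [AG, §3]; here it follows from $\alpha^2=\mathrm{id}$.

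## 2. Conventions and standard facts

We work with properly infinite factors and finite-index homomorphisms, as in [GI]. For II$_1$ factors, tensor with $B(\ell^2)$, which does not change the bimodule categories, and at the end cut down by a finite projection of $N$.

We write $(X,X')$ for the space of intertwiners, $\langle X,X'\rangle$ for its dimension, and $\dim X$ for the statistical dimension. Thus $y\in(\sigma^m,\sigma^n)$ means
$$y\,\sigma^m(a)=\sigma^n(a)\,y\quad\text{for all }a.$$
We use this rule and Frobenius reciprocity without comment.

Let $\sigma$ be an irreducible endomorphism of $P$ with $\dim\sigma=d>1$, and suppose that $c\in(1,\sigma^2)$ satisfies
$$c^*c=d,\qquad c^*\sigma(c)=1. \tag{1}$$

**Bending is unitary** [LR]. Let $\operatorname{Tr}$ be the trace on $(\sigma^m,\sigma^m)$ that assigns to a projection the dimension of the corresponding sector. Give $(\sigma^m,\sigma^n)$ the norm $\operatorname{Tr}(y^*y)^{1/2}$. Then the Frobenius maps $y\mapsto y\,\sigma^{m-1}(c)$ and $y\mapsto c^*\sigma(y)$ are unitary. In particular the one-click rotation
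$$F(y)=c^*\sigma(y)\sigma^2(c)$$
is a unitary operator on $(\sigma^2,\sigma^2)$.

**The Q-system equations** [GI, Lemma 3.5]. Equivalence classes of Q-systems on $1\oplus\sigma$ correspond bijectively to isometries $S\in(\sigma,\sigma^2)$, taken up to sign, such that
$$Sc=\sigma(S)c,\qquad (d-1)\bigl(SS-\sigma(S)S\bigr)=\sigma(c)-c. \tag{2}$$
This is the definition written in components. Apart from those fixed by the unit axiom, the comultiplication has components proportional to $c$ and $\sqrt{d-1}\,S$. The equations (2) are the components of coassociativity in $(1,\sigma^3)$ and $(\sigma,\sigma^3)$.

By Longo's theorem [L], such a Q-system is $\iota\bar\iota$ for a subfactor $\iota:N\to P$ of index $d+1$, unique up to inner conjugacy in $P$.

## 3. Proof of Theorem 2

The four summands of $\sigma^2$ have the distinct dimensions $1<d-1<d<d(d-2)$. So $(\sigma^2,\sigma^2)\cong\mathbb C^4$, and $(\sigma,\sigma^2)$ is one-dimensional.

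### Step 1. A rotation-invariant projection

Choose $r\in(1,\bar\kappa\kappa)$ and $\bar r\in(1,\kappa\bar\kappa)$ with
$$r^*r=\bar r^*\bar r=\sqrt d,\qquad \bar r^*\kappa(r)=1,\qquad r^*\bar\kappa(\bar r)=1.$$
Put
$$w=\bar\kappa(\bar r),\qquad u=\bar\kappa\alpha(\bar r)\in(\bar\kappa\kappa,\sigma^2),\qquad c=ur\in(1,\sigma^2).$$
Then $r^*w=1$ and $u^*\sigma(r)=1$. For every $a\in M$ we have $u^*\sigma\bar\kappa(a)=\bar\kappa\alpha(a)u^*$. Taking $a=\bar r$ and $a=\alpha(\bar r)$ gives
$$u^*\sigma(w)=uu^*,\qquad u^*\sigma(u)=wu^*.$$
The second identity gives $c^*\sigma(u)=u^*$ and $u^*\sigma(c)=w$. Hence $c^*\sigma(c)=r^*w=1$. Also $c^*c=d$, so (1) holds and $F$ is defined. Moreover
$$F(uu^*)=c^*\sigma(u)\,\sigma\bigl(u^*\sigma(c)\bigr)=u^*\sigma(w)=uu^*.$$

The element $x=uu^*/\sqrt d$ is the projection of $\sigma^2$ onto $1\oplus\pi$. By the last display and (1),
$$F(x)=x,\qquad F(1)=cc^*,\qquad F(cc^*)=1.$$

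### Step 2. Two phases

Let $q$ and $f$ be the projections of $\sigma^2$ onto $\sigma$ and $\tau$. They have traces $d$ and $d(d-2)$, so
$$z=(d-2)q-f$$
spans the orthogonal complement of $\operatorname{span}\{1,cc^*,x\}$. This span is invariant under the unitary $F$. Therefore $F(z)=\lambda z$ for some $\lambda$ with $|\lambda|=1$, and
$$\operatorname{Tr}(zF(y))=\lambda\operatorname{Tr}(zy)\quad\text{for all }y\in(\sigma^2,\sigma^2). \tag{3}$$
Put $h=F(q)$. Since $q+f=1-x$, we have
$$(d-1)q=1-x+z,\qquad (d-1)h=cc^*-x+\lambda z. \tag{4}$$

Now take an isometry $S\in(\sigma,\sigma^2)$, so that $q=SS^*$. As bending is unitary, $S^*\sigma(c)$ is a unimodular multiple of $S$, and $c^*\sigma(S)$ is a unimodular multiple of $S^*$. The first expression is conjugate-linear in $S$. So after changing the phase of $S$ we may assume
$$S^*\sigma(c)=S,\qquad c^*\sigma(S)=\varepsilon S^*,\qquad|\varepsilon|=1.$$
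Then $\sigma(S)c=\sigma(S^*)\sigma^2(c)c=\sigma(S^*)cc=\bar\varepsilon Sc$, and $h=c^*\sigma(S)\,\sigma(S^*\sigma(c))$. Thus
$$Sc=\varepsilon\,\sigma(S)c,\qquad h=\varepsilon\,S^*\sigma(S). \tag{5}$$

### Step 3. The square gives $\lambda=1$

Draw $S$ as a trivalent vertex. Then $q$ is the letter I, $h$ is the letter H, and both $h^*h$ and $h^2$ are squares. A rotated square is again a square. Precisely, $h^*h=\sigma(S^*)q\,\sigma(S)$, so by (5)
$$
\begin{aligned}
F(h^*h)&=c^*\sigma^2(S^*)\,\sigma(q)\,\sigma^2(Sc)\\
&=\varepsilon\,S^*\,c^*\sigma(q)\,\sigma^3(S)\,\sigma^2(c)\\
&=\varepsilon\,S^*\sigma(S)\;c^*\sigma(q)\sigma^2(c)=h^2.
\end{aligned}
$$
The third equality uses $c^*\sigma(q)\in(\sigma^3,\sigma)$.

By (4), $zh=\lambda z^2/(d-1)$. Taking $y=h^*h$ in (3) therefore gives
$$\lambda^2\operatorname{Tr}(z^3)=\lambda\operatorname{Tr}(z^3).$$
But
$$\operatorname{Tr}(z^3)=d(d-2)^3-d(d-2)=d(d-1)(d-2)(d-3)\neq0.$$
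Hence $\lambda=1$. Subtracting the two equations in (4), we obtain
$$(d-1)(q-h)=1-cc^*. \tag{6}$$

### Step 4. The triangle gives $\varepsilon=1$

By (5),
$$h\,\sigma(c)=\varepsilon S^*\sigma(Sc)=\varepsilon^2S^*\sigma^2(S)\sigma(c)=\varepsilon^2\sigma(S)S. \tag{7}$$
By (6), $hS=tS$ and $S^*h=tS^*$, where $t=(d-2)/(d-1)\ne0$. Multiplying (7) on the left by $S^*$ gives
$$tS=\varepsilon^2S^*\sigma(S)S=\varepsilon\,hS=\varepsilon\,tS.$$
Hence $\varepsilon=1$.

### Step 5. Conclusion

The first equation of (2) is now (5). For the second, multiply (6) on the right by $\sigma(c)$ and use $q\sigma(c)=SS$, (7) and (1). So the Q-system exists.

Any other solution of (2) is $\zeta S$ for a scalar $\zeta$. Since $\sigma(c)\ne c$ by (1), the second equation forces $\zeta^2=1$. So the Q-system is unique up to equivalence. ∎

## 4. The Asaeda–Haagerup Q-system and quadrilateral

From now on $d=(5+\sqrt{17})/2$, so $d^2=5d-2$. The principal graphs of the Asaeda–Haagerup subfactor [AH] are as follows.

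```
1 — κ — ρ — κ₃ — ρ₂ — κ₅ — αρ₂ — ακ₃ — αρ — ακ — α
                      |
                      η
                      |
                 ρα — μ — αρα


1 — κ — π — κ₃ — π₂ — κ₅ — τ — μ — σ — ακ
                      |    |
                      χ   ακ₃
```

The odd vertices of both graphs are sectors $P\to M$. The even vertices of the first graph are sectors of $M$, and its edges record right multiplication by $\kappa$ and $\bar\kappa$. The even vertices of the second are sectors of $P$, and its edges record left multiplication.

The dimensions are the Perron–Frobenius weights:

| sector | $\alpha$ | $\rho,\pi$ | $\sigma$ | $\chi$ | $\rho_2,\pi_2$ | $\eta$ | $\tau$ |
|---|---|---|---|---|---|---|---|
| dimension | $1$ | $d-1$ | $d$ | $d+1$ | $2d-1$ | $2d$ | $3d-2$ |

The sectors $\kappa,\kappa_3,\mu,\kappa_5$ have dimensions $\sqrt d$ times $1,\ d-2,\ d-1,\ d+1$.

The labels involving $\alpha$ are forced by the shapes of the graphs and these dimensions. In particular $\sigma=\bar\kappa\alpha\kappa$ is irreducible because $\alpha\kappa$ is a leaf of the second graph. Then $\rho\alpha\not\cong\alpha\rho$, because $\langle\alpha\oplus\rho\alpha,\alpha\oplus\alpha\rho\rangle=\langle\sigma,\sigma\rangle=1$.

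**Proof of Theorem 1(a).** Since $\mu$ is the only odd vertex of its dimension, $\alpha\mu\cong\mu$. Perturb $\alpha$ by an inner automorphism so that $\alpha\mu=\mu$. There are only two invertible sectors, so $\alpha^2=\operatorname{Ad}v$ for a unitary $v\in M$. Then $v\in\mu(P)'\cap M=\mathbb C$, so $\alpha^2=\mathrm{id}$.

The second graph gives $\bar\kappa\kappa\cong1\oplus\pi$ and
$$\sigma^2=\bar\kappa\alpha(\kappa\sigma)\cong\bar\kappa\alpha(\alpha\kappa\oplus\mu)\cong\bar\kappa\kappa\oplus\bar\kappa\mu\cong1\oplus\pi\oplus\sigma\oplus\tau.$$
Theorem 2 applies. ∎

We recall the terminology for part (b). An *irreducible quadrilateral* is an irreducible finite-index inclusion $\nu:N\to M$ with intermediate subfactors $P\neq Q$ such that $P\cap Q=N$ and $P\vee Q=M$. It *commutes* if $E_PE_Q=E_QE_P$.

Let $\hat N,\hat P,\hat Q$ be the basic extensions of $M$ by $N,P,Q$. As an $M$–$M$ bimodule, $L^2(\hat N)$ is $\nu\bar\nu$. It contains $L^2(\hat P)\cong\kappa\bar\kappa$, and this subspace determines $P$. The quadrilateral *cocommutes* if $L^2(\hat P)\ominus L^2(M)$ and $L^2(\hat Q)\ominus L^2(M)$ are orthogonal. Finally, an irreducible inclusion whose canonical endomorphism has two irreducible summands has no proper intermediate subfactor.

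**Lemma 3.** *Let $\theta$ be an inner perturbation of $\alpha$, and put $Q=\theta(P)$. If $N=P\cap Q$ is an irreducible finite-index subfactor of $M$, then $N\subset P,Q\subset M$ is a noncommuting, cocommuting quadrilateral.*

*Proof.* We have $L^2(\hat P)\cong1\oplus\rho$ and $L^2(\hat Q)\cong1\oplus\alpha\rho\alpha$. The irreducibles $\rho$ and $\alpha\rho\alpha$ are inequivalent, hence orthogonal in $L^2(\hat N)$. This gives cocommutativity and $P\ne Q$. Since $P$ and $Q$ are maximal in $M$, they generate $M$.

Let $\iota:N\to P$ be the inclusion. Since $\alpha\rho\alpha\kappa\cong\mu$,
$$1\le\langle\kappa\iota\bar\iota\bar\kappa,\alpha\rho\alpha\rangle=\langle\iota\bar\iota,\bar\kappa\mu\rangle=\langle\iota\bar\iota,\sigma\oplus\tau\rangle. \tag{8}$$
So $[P:N]\ge d+1$. If the quadrilateral commuted, we would have $E_N(a)=E_Q(a)\ge a/d$ for all positive $a\in P$. The Pimsner–Popa characterization of the index [PP] would then give $[P:N]\le d$. ∎

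**Existence in Theorem 1(b).** By part (a) there is a subfactor $\iota:N\to P$ with $\iota\bar\iota\cong1\oplus\sigma$. Then
$$\langle\kappa\iota,\kappa\iota\rangle=\langle1\oplus\pi,1\oplus\sigma\rangle=1,\qquad\langle\alpha\kappa\iota,\kappa\iota\rangle=\langle\sigma,1\oplus\sigma\rangle=1.$$
So $N\subset M$ is irreducible, and some inner perturbation $\theta$ of $\alpha$ fixes $N$ pointwise. Put $Q=\theta(P)$, so that $Q\subset M$ is isomorphic to $P\subset M$. Since $\alpha\rho\alpha\not\cong\rho$, we have $N\subset P\cap Q\subsetneq P$. As $N$ is maximal in $P$, it follows that $N=P\cap Q$. Now apply Lemma 3. ∎

## 5. Uniqueness of the quadrilateral

Let $N\subset P,Q\subset M$ be any irreducible quadrilateral with $[P:N]=d+1$, each of whose upper sides has the Asaeda–Haagerup standard invariant or its dual. We show that its planar algebra is determined. No commutation hypothesis is needed.

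Let $\iota,\kappa$ be the inclusions through $P$, and $\iota_Q,\kappa_Q$ those through $Q$. Put $\nu=\kappa\iota=\kappa_Q\iota_Q$. The two graphs agree up to depth five, so the symbols $\rho,\rho_2,\pi,\pi_2$ make sense in either orientation. Let $\rho',\rho_2'$ be the corresponding sectors of $M$ for $\kappa_Q$.

**(i) We have $\rho'\not\cong\rho$.** The sector $\iota\bar\iota$ does not contain $\pi$, since $\nu$ is irreducible. It does not contain $\pi_2$, since $2d-1>d$. Therefore
$$\langle\nu\bar\nu,\rho\rangle=\langle\iota\bar\iota,\bar\kappa\rho\kappa\rangle=\langle\iota\bar\iota,1\oplus2\pi\oplus\pi_2\rangle=1.$$
As $L^2(\hat P)\ne L^2(\hat Q)$, the claim follows.

**(ii) An exchange relation.** By (i), $\bar\kappa_Q\kappa$ is irreducible. It has dimension $d$, and by Frobenius reciprocity it is contained in $\iota_Q\bar\iota$, which has dimension $d+1$. The complementary summand is thus an isomorphism $\phi:P\to Q$, and $\phi\iota\cong\iota_Q$.

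Put $\kappa'=\kappa_Q\phi$. Then $\kappa'\bar\kappa'\cong1\oplus\rho'$ and $\kappa'\iota\cong\kappa\iota$. Also
$$\iota\bar\iota\cong1\oplus\bar\kappa'\kappa\cong1\oplus\bar\kappa\kappa',$$
where the second form is the conjugate of the first. Hence
$$\kappa\oplus\kappa'\oplus\rho\kappa'\cong\kappa\iota\bar\iota\cong\kappa'\iota\bar\iota\cong\kappa'\oplus\kappa\oplus\rho'\kappa,$$
and so
$$\rho\kappa'\cong\rho'\kappa. \tag{9}$$

**(iii) The sector $\rho'$ lies in the category $\mathcal C$ generated by $\rho$.** Suppose not. Since $(\rho_2')^2$ contains $\rho'$, also $\rho_2'\notin\mathcal C$. As $\rho'^2\cong1\oplus\rho'\oplus\rho_2'$, we get $\langle\rho^2,\rho'^2\rangle=1$. So $\rho\rho'$ and $\rho'\rho$ are irreducible.

By (9), $\bar\kappa\rho'\kappa\cong(\bar\kappa\rho)\kappa'$, which is reducible. Thus
$$2\le\langle\bar\kappa\rho'\kappa,\bar\kappa\rho'\kappa\rangle=\langle\rho'\oplus\rho\rho',\ \rho'\oplus\rho'\rho\rangle,$$
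which forces $\rho\rho'\cong\rho'\rho$. Multiplying each side of (9) on the right by its conjugate now gives
$$\rho^2(1\oplus\rho')\cong(1\oplus\rho'\oplus\rho_2')(1\oplus\rho).$$
By Frobenius reciprocity, the product of an object of $\mathcal C$ and an irreducible outside $\mathcal C$ has no summand in $\mathcal C$. Comparing the summands in $\mathcal C$ gives $\rho^2\cong1\oplus\rho$, which is false.

**(iv) Conclusion.** We have shown that $\rho'$ is a self-conjugate irreducible in $\mathcal C$, of dimension $d-1$ and different from $\rho$. The second graph has no such vertex, and in the first the only one is $\alpha\rho\alpha$. So $P\subset M$ is oriented as in Section 4, and $\rho'\cong\alpha\rho\alpha$.

Hence (8) holds. Since $\dim\iota\bar\iota=d+1$, it gives $\iota\bar\iota\cong1\oplus\sigma$ and shows that $\alpha\rho\alpha$ occurs exactly once in $\nu\bar\nu$.

By Theorem 1(a), the Q-system $\iota\bar\iota$ is determined by the standard invariant of $P\subset M$. So is the Q-system $\nu\bar\nu=\kappa(\iota\bar\iota)\bar\kappa$, which is built from it and the duality maps of $\kappa$. This determines the planar algebra of $N\subset M$. The two biprojections are determined as well: they correspond to the summands $1\oplus\rho$ and $1\oplus\alpha\rho\alpha$ of $\nu\bar\nu$, whose constituents occur with multiplicity one. This completes the proof of Theorem 1. ∎

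## 6. Complement: uniqueness needs a hypothesis on the lower sides

**Proposition 4.** *There is an irreducible, noncommuting, cocommuting quadrilateral with Asaeda–Haagerup upper sides and $[P:N]\ne d+1$.*

Here, and only here, we use the subfactor $2AH$ of [GIS]; see also [G, §5]. In our notation it is an inclusion $\psi:L\to M$ with $\psi\bar\psi\cong1\oplus\alpha\rho_2$. Its even part on the $M$ side is $\mathcal C$. Its even part on the $L$ side has eight irreducibles: a group $\Gamma\cong\mathbb Z/4$ of invertible sectors, and four sectors of dimension $2d-1$.

*Proof.* **The sectors $L\to P$.** The first graph gives
$$\rho^2\cong1\oplus\rho\oplus\rho_2,\qquad \kappa\bar\kappa_3\cong\rho\oplus\rho_2,\qquad\kappa_3\bar\kappa_3\cong1\oplus\rho\oplus\rho_2\oplus\alpha\rho_2\oplus\eta.$$
By Frobenius reciprocity, $\rho\psi$, $\bar\kappa\psi$ and $\bar\kappa\alpha\psi$ are irreducible, and $\bar\kappa_3\psi\cong\bar\kappa\alpha\psi\oplus Z$ with $Z$ irreducible. Thus
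$$\bar\kappa\rho\psi\cong\bar\kappa\psi\oplus\bar\kappa\alpha\psi\oplus Z,\qquad\dim\bar\kappa\psi=\sqrt2\,d,\qquad\dim Z=2\sqrt2\,(d-1). \tag{10}$$

The four sectors $\psi g$, $g\in\Gamma$, are distinct, because $\bar\psi\psi$ contains no nontrivial invertible sector. So are the four sectors $\bar\kappa\psi g$, because $\kappa\bar\kappa\psi g\cong\psi g\oplus\rho\psi g$. The squared dimensions of all irreducibles $L\to P$ generated by $\kappa$ and $\psi$ sum to the global dimension, which is
$$4+4(2d-1)^2=4\cdot2d^2+8(d-1)^2.$$
So $Z$ and the four $\bar\kappa\psi g$ are all of them. In particular $Zg\cong Z$ for all $g\in\Gamma$.

**An irreducible subfactor.** Choose representatives of $\Gamma$ with $g\bar Z=\bar Z$. As $\bar Z$ is irreducible, they form an outer action on $L$. Let $m:K\to L$ be the inclusion of the fixed point algebra. Then $Z\cong Y\bar m$ for some $Y:K\to P$. Moreover $\bar mg\cong\bar m$, and $\bar mm$ is a sum of automorphisms because $\Gamma$ is abelian.

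By (10), $\kappa Z$ contains $\rho\psi$, which has half its dimension. The sector $\rho\psi$ is not $\Gamma$-invariant, since $\bar\kappa\rho\psi$ contains some but not all of the $\bar\kappa\psi g$. So $\kappa Z$ is a sum of two irreducibles that $\Gamma$ interchanges. A proper summand $X$ of $\kappa Y$ would give a proper $\Gamma$-invariant summand $X\bar m$ of $\kappa Z$. Hence $\kappa Y$ is irreducible.

**The quadrilateral.** The ratio $\dim\sigma Z/\dim\bar\kappa\psi=2(d-1)$ is not an integer, so $\sigma Z$ contains $Z$. Therefore
$$\langle\alpha\kappa Y,\ \kappa Y\bar mm\rangle=\langle\sigma Z,Z\rangle>0.$$
It follows that $\theta\kappa Y=\kappa Y\gamma$ for an automorphism $\gamma$ of $K$ and an inner perturbation $\theta$ of $\alpha$. Thus $N=P\cap\theta(P)$ contains the irreducible finite-index subfactor $Y(K)$ of $M$, and Lemma 3 applies.

Suppose that $[P:N]=d+1$. Since $Y$ factors through $\iota:N\to P$, we have $Z\cong\iota T$ with $T$ irreducible and $\Gamma$-invariant. Then
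$$\dim\bar TT=\frac{8(d-1)^2}{d+1}=4d.$$
The sector $\bar TT$ is contained in $\bar ZZ$ and contains each $g\in\Gamma$ exactly once. Its other summands have dimension $2d-1$. So $(4d-4)/(2d-1)$ is an integer. But it lies strictly between $1$ and $2$, a contradiction. ∎
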